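\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Strichartz estimates on Damek-Ricci spaces]
{A short proof of the Strichartz estimates\\ on Damek-Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Anker, Pierfelice and Vallarino proved global Strichartz estimates for the Schr\"odinger equation on Damek-Ricci spaces, for a whole triangle of exponents. We give a short proof of their theorem, and of the dispersive estimates and complex time kernel bounds on which it rests, all at full strength. The main observation is that the kernel bound in even dimension is the geometric mean of the bounds in the two neighbouring odd dimensions, and follows from them by a Landau-Kolmogorov inequality for the half derivative. The Kunze-Stein type argument is replaced by Young's inequality. As an application, we recover their results on the distinguished Laplacian without any lower bound for an oscillatory integral.
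\end{abstract}

\maketitle

\section{Introduction}

On $\mathbb R^n$ the Schr\"odinger kernel has constant modulus $(4\pi|t|)^{-n/2}$, so that
$$
\|e^{it\Delta}\|_{L^1(\mathbb R^n)\to L^\infty(\mathbb R^n)}\lesssim|t|^{-\frac n2}\qquad\forall t\ne0\,.
$$
By the work of Ginibre and Velo \cite{GV} and of Keel and Tao \cite{KT}, this bound and the conservation of mass imply the Strichartz estimates in $L^p_tL^q_x$, on the line $\frac2p+\frac nq=\frac n2$ imposed by scaling.

Negative curvature improves dispersion for large times and enlarges the set of exponents. After results for radial solutions by Banica \cite{Ba} and Pierfelice \cite{P}, this was shown for general data on real hyperbolic spaces by Anker and Pierfelice \cite{AP} and by Ionescu and Staffilani \cite{IS}. Anker, Pierfelice and Vallarino \cite{APV} then treated \emph{Damek-Ricci spaces}, a family of solvable Lie groups which contains the rank one symmetric spaces of noncompact type. Later extensions concern asymptotically hyperbolic manifolds \cite{C} and symmetric spaces of any rank \cite{AMPVZ}.

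Let $S$ be a Damek-Ricci space of dimension $n\ge2$, with Riemannian measure $\lambda$ and Laplace-Beltrami operator $\Delta_S$. The main theorem of \cite{APV} states that the solution of
\begin{equation}\label{cauchy}
\begin{cases}
\;i\,\partial_tu(t,x)+\Delta_Su(t,x)=F(t,x)\\
\;u(0,x)=f(x)\,,\quad x\in S\,,
\end{cases}
\end{equation}
obeys the \emph{Strichartz estimates}
\begin{equation}\label{str}
\|u\|_{L^p(\mathbb R;L^q(S,\lambda))}\lesssim\|f\|_{L^2(S,\lambda)}+\|F\|_{L^{\tilde p'}(\mathbb R;L^{\tilde q'}(S,\lambda))}
\end{equation}
whenever $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to the \emph{admissible triangle}
$$
T_n=\Big\{\Big(\frac1p,\frac1q\Big)\in\Big(0,\frac12\Big]\times\Big(0,\frac12\Big):\ \frac2p+\frac nq\ge\frac n2\Big\}\cup\Big\{\Big(0,\frac12\Big)\Big\}\,.
$$
Our purpose is to give a simpler proof. As in \cite{AP,APV}, we go from kernel bounds to dispersive estimates and then to \eqref{str}.

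The difficult step has been the kernel bound in even dimension, where the inverse Abel transform contains a half derivative. In \cite{AP,APV} the integrand is expanded, its leading term is isolated, and the resulting oscillatory integral is estimated on three separate ranges. The other approaches, which give cruder powers of the distance, use symbol expansions of spherical functions with dyadic decompositions \cite{IS}, or stationary phase and a Hadamard parametrix \cite{AMPVZ}. In Section \ref{pointwise} we leave the integrand unexpanded and use only the inequality
\begin{equation}\label{LK}
\Big|\int_0^\infty G'(v)\,\frac{\mathrm dv}{\sqrt v}\Big|\le4\,\|G\|_\infty^{1/2}\,\|G'\|_\infty^{1/2}\,.
\end{equation}
Up to normalization, $G$ and $G'$ are the elementary expressions for the kernel in dimensions $n-1$ and $n+1$. The geometric mean of their bounds is exactly the bound required in dimension $n$. Inequalities such as \eqref{LK} are classical (see \cite{Ar,BCPS}), but to our knowledge they have not been used for this purpose. Our treatment of odd dimensions is a version of the induction in \cite[Section 5]{ADY}.

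In Section \ref{schr} we deduce the dispersive estimates from Young's inequality on the nonunimodular group $S$. This dispenses with the Lorentz norms, the ground spherical function, the $L^2$ convolution criterion and the bilinear interpolation used in \cite{APV}. The idea of reading Kunze-Stein type inequalities on the solvable group goes back to Herz \cite{H}; see also \cite{I}. We then obtain \eqref{str} by a standard summation over unit time intervals, a discrete form of the separation of small and large times in \cite{AP}.

Besides the basic formulas recalled in Section \ref{DR}, the proof of \eqref{str} quotes only the Riesz-Thorin theorem and the abstract theorem of Keel and Tao, whose method also underlies the original proof. No estimate from \cite{AP,APV} is used.

Finally, in Section \ref{appl} we recover the weighted Strichartz estimates and the failure of dispersion for the distinguished Laplacian $\mathcal L$. The latter was derived in \cite{APV} from a pointwise lower bound for the Schr\"odinger kernel. We neither need nor reprove that bound: the upper bound in complex time and the semigroup law suffice.

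\section{Damek-Ricci spaces}\label{DR}

We keep the notation of \cite{APV} and refer to \cite{ADY} for the facts in this section.

Let $\mathfrak n=\mathfrak v\oplus\mathfrak z$ be an algebra of Heisenberg type, with $m=\dim\mathfrak v$ and $k=\dim\mathfrak z$. This means that the sum is orthogonal for some inner product, that $\mathfrak z$ is central and contains $[\mathfrak n,\mathfrak n]$, and that $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$ defines an orthogonal map $J_Z$ of $\mathfrak v$ for each unit vector $Z\in\mathfrak z$. The associated Damek-Ricci space is the group $S=\mathfrak v\times\mathfrak z\times\mathbb R^+$ with product
$$
(X,Z,a)(X',Z',a')=\Big(X+a^{1/2}X',\,Z+aZ'+\tfrac12\,a^{1/2}[X,X'],\,aa'\Big)
$$
and with the left invariant metric equal to $|\mathrm dX|^2+|\mathrm dZ|^2+\mathrm da^2$ at the identity $e$. Put $n=m+k+1$ and $Q=\frac m2+k$. The measures
$$
\mathrm d\rho=a^{-1}\di X\di Z\di a\qquad\text{and}\qquad\mathrm d\lambda=\delta\di\rho\,,\quad\text{where }\ \delta(X,Z,a)=a^{-Q},
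$$
are respectively right and left invariant, and $x\mapsto x^{-1}$ exchanges them. We write $L^q=L^q(S,\lambda)$ and
$$
f*\kappa(x)=\int_Sf(y)\,\kappa(y^{-1}x)\di\lambda(y)\,.
$$

The distance $r$ from $(X,Z,a)$ to $e$ is given by \cite[(2.18)]{ADY}:
\begin{equation}\label{dist}
4a\cosh^2\frac r2=\Big(1+a+\frac{|X|^2}4\Big)^2+|Z|^2\,.
\end{equation}
Functions of $r$ alone are called radial. The area of the sphere of radius $r$ is $O(e^{Qr})$ \cite[(1.16)]{ADY}.

If $k\ge1$, then $m$ is even. We allow $m=0$, which gives the real hyperbolic spaces of curvature $-1$. If $k=0$, then $S$ is a real hyperbolic space of curvature $-\frac14$, and halving distances turns the parameters $(m,0)$ into $(0,m)$. Thus $m$ is always even after a rescaling.

For $\re\tau>0$, the operator $e^{\tau\Delta_S}$ is the convolution with a radial function $h_\tau$, whose Abel transform is $(4\pi\tau)^{-1/2}e^{-Q^2\tau/4}g$, where $g(r)=e^{-r^2/4\tau}$. Set
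$$
\mathcal D_1=-\frac1{\sinh r}\,\frac\partial{\partial r}\,,\qquad\mathcal D_2=-\frac1{\sinh(r/2)}\,\frac\partial{\partial r}\,.
$$
When $m$ is even, the inversion formula for the Abel transform \cite[(2.24)]{ADY} (see \cite{DM} for $m=0$) gives
\begin{equation}\label{h}
h_\tau(r)=c_S\,\tau^{-1/2}\,e^{-\frac{Q^2\tau}4}\,K_\tau(r)\,,
\end{equation}
where $c_S$ is a positive constant and
\begin{equation}\label{K}
K_\tau(r)=\begin{cases}
\;\mathcal D_1^{k/2}\mathcal D_2^{m/2}g(r)&\text{if $k$ is even,}\\[4pt]
\;\displaystyle\int_r^\infty\mathcal D_1^{(k+1)/2}\mathcal D_2^{m/2}g(s)\,\frac{\sinh s\di s}{\sqrt{\cosh s-\cosh r}}&\text{if $k$ is odd.}
\end{cases}
\end{equation}

\section{Pointwise kernel estimates}\label{pointwise}

In this section $\tau\ne0$ and $\re\tau\ge0$, and the constants implied by $\lesssim$ do not depend on $\tau$ or $r$. We prove the following bound, which is \cite[Proposition 3.1]{APV}.

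\begin{prop}\label{kernel}
The operator $e^{\tau\Delta_S}$ acts on $L^1\cap L^2$ by convolution with a continuous radial function $h_\tau$, and
\begin{equation}\label{ker}
|h_\tau(r)|\lesssim e^{-\frac Q2r}\,e^{-\frac14\re\{Q^2\tau+\frac{r^2}\tau\}}\times
\begin{cases}
|\tau|^{-n/2}\,(1+r)^{\frac{n-1}2}&\text{if }\ |\tau|\le1+r\,,\\
|\tau|^{-3/2}\,(1+r)&\text{if }\ |\tau|>1+r\,.
\end{cases}
\end{equation}
\end{prop}

Halving distances replaces $(r,\tau,Q)$ by $(\frac r2,\frac\tau4,2Q)$ and only affects the constant in \eqref{ker}. We therefore assume that $m$ is even. Define
$$
\omega=\omega(r)=\frac{1+r}{|\tau|}\,,\qquad B_\ell(r)=\omega\,(1+\omega)^{\frac{m+\ell}2-1}\,e^{-\frac{m+2\ell}4r}\,|g(r)|\,.
$$
In terms of \eqref{h}, the estimate \eqref{ker} is equivalent to
\begin{equation}\label{goal}
|K_\tau(r)|\lesssim B_k(r)\,.
\end{equation}
The advantage of this form is that $\log B_\ell$ is affine in $\ell$, so that
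\begin{equation}\label{mean}
B_k=\sqrt{B_{k-1}\,B_{k+1}}\,.
\end{equation}

\begin{lemma}\label{integer}
If $\ell\ge0$ is even and $m+\ell\ge2$, then
$$
\sup_{s\ge r}\,\big|\mathcal D_1^{\ell/2}\mathcal D_2^{m/2}g(s)\big|\lesssim B_\ell(r)\qquad\forall r\ge0\,.
$$
\end{lemma}

\begin{proof}
Put $y=\cosh\frac r2$ and $\psi(y)=r^2/4$, so that $g=e^{-\psi/\tau}$. By partial fractions,
$$
\psi'(y)=\frac r{\sinh(r/2)}=2\int_0^\infty\frac{\mathrm dv}{v^2+2yv+1}\,.
$$
Differentiating under the integral sign and using $2yv\le v^2+2yv+1$, we see that $\psi$ is smooth on $[1,\infty)$ and that
$$
|y^j\psi^{(j)}(y)|\le(j-1)!\;y\,\psi'(y)=(j-1)!\;r\coth\frac r2\qquad\forall j\ge1\,.
$$
Hence the functions $w_j=\tau^{-1}y^j\psi^{(j)}$ are $O(\omega)$. With $E=y\,\partial_y$ we have
$$
\mathcal D_1=-\tfrac14\,y^{-2}E\,,\quad\mathcal D_2=-\tfrac12\,y^{-1}E\,,\quad Eg=-w_1\,g\,,\quad Ew_j=jw_j+w_{j+1}\,.
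$$
By induction on the number $N=\frac{m+\ell}2\ge1$ of derivatives,
$$
\mathcal D_1^{\ell/2}\mathcal D_2^{m/2}g=y^{-\ell-\frac m2}\,P(w_1,\dots,w_N)\,g\,,
$$
where the polynomial $P$ is independent of $\tau$, has degree at most $N$ and has no constant term. This expression is $O(B_\ell)$ at every point. Finally, for $s\ge r$ we have $|g(s)|\le|g(r)|$ and $\omega(s)\le(1+s-r)\,\omega(r)$, whence
\[
B_\ell(s)\le(1+s-r)^N\,e^{-\frac{m+2\ell}4(s-r)}\,B_\ell(r)\lesssim B_\ell(r)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{half}
Let $G\in C^1([0,\infty))$ satisfy $|G|\le M_0$ and $|G'|\le M_1$, where $M_0,M_1>0$. Then
$$
\Big|\int_0^\infty G'(v)\,\frac{\mathrm dv}{\sqrt v}\Big|\le4\sqrt{M_0M_1}\,.
$$
\end{lemma}

\begin{proof}
The integral over $(0,\varepsilon)$ is bounded by $2M_1\sqrt\varepsilon$. The integral over $(\varepsilon,\infty)$ equals $-G(\varepsilon)\,\varepsilon^{-1/2}+\frac12\int_\varepsilon^\infty G(v)\,v^{-3/2}\di v$, which is bounded by $2M_0/\sqrt\varepsilon$. Take $\varepsilon=M_0/M_1$.
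\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
We use \eqref{h} and \eqref{K} to define $h_\tau$ also when $\re\tau=0$. If $k$ is even, \eqref{goal} is contained in Lemma \ref{integer}. If $k$ is odd, fix $r$ and set
$$
G(v)=\mathcal D_1^{(k-1)/2}\mathcal D_2^{m/2}g(s)\,,\qquad v=\cosh s-\cosh r\ge0\,.
$$
Since $\mathcal D_1=-\partial_v$, we have $K_\tau(r)=-\int_0^\infty G'(v)\,v^{-1/2}\di v$. For $n>2$, Lemma \ref{integer} gives $|G|\lesssim B_{k-1}(r)$ and $|G'|\lesssim B_{k+1}(r)$. Then \eqref{goal} follows from Lemma \ref{half} and \eqref{mean}.

For $n=2$, that is $(m,k)=(0,1)$, the claim \eqref{goal} reads
$$
|K_\tau(r)|\lesssim\min\{\omega^{1/2},\omega\}\,e^{-r/2}\,|g(r)|\,.
$$
The bound with $\omega^{1/2}$ is again Lemma \ref{half}, since $|G|\le|g(r)|$ and $|G'|\lesssim B_2(r)$. For the bound with $\omega$ we take absolute values in \eqref{K}. As $\cosh(r+u)-\cosh r=\sinh r\sinh u+\cosh r\,(\cosh u-1)$, we get
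$$
|K_\tau(r)|\le\frac{|g(r)|}{2|\tau|}\int_0^\infty\!\Big(\frac r{\sqrt{\sinh r\sinh u}}+\frac u{\sqrt{\cosh r\,(\cosh u-1)}}\Big)\mathrm du\lesssim\omega\,e^{-\frac r2}\,|g(r)|\,,
$$
the first term being absent when $r=0$.

It remains to identify the kernel on the imaginary axis. The function $h_\tau(r)$ is jointly continuous. For odd $k$ this follows by dominated convergence, because Lemma \ref{integer} gives $G'(v)=O((1+v)^{-3/4})$, uniformly in $r$ and locally uniformly in $\tau$. Thus, for $t\ne0$, $h_{\varepsilon+it}\to h_{it}$ pointwise as $\varepsilon\downarrow0$, and boundedly by \eqref{ker}. Since $e^{(\varepsilon+it)\Delta_S}\to e^{it\Delta_S}$ strongly on $L^2$, we obtain $e^{it\Delta_S}f=f*h_{it}$ for $f\in L^1\cap L^2$.
\end{proof}

\section{Schr\"odinger equation on Damek-Ricci spaces}\label{schr}

Write $U(t)=e^{it\Delta_S}$ and $s_t=h_{it}$. The only convolution estimate we need is the following case of Young's inequality on a nonunimodular group (see \cite{KR}). We include the usual proof by H\"older's inequality.

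\begin{lemma}\label{young}
Let $2<q,\tilde q\le\infty$ and $\beta>Q\max\{\frac1q,\frac1{\tilde q}\}$. Then $f\mapsto f*e^{-\beta r}$ is bounded from $L^{\tilde q'}$ to $L^q$.
\end{lemma}

\begin{proof}
The case $q=\tilde q=\infty$ is trivial. Otherwise, let $\frac1\gamma=\frac1q+\frac1{\tilde q}\in(0,1)$ and $\Phi=e^{-\gamma\beta r}\delta^{-\gamma/\tilde q}$. For $f,\varphi\ge0$ with $\|f\|_{\tilde q'}=\|\varphi\|_{q'}=1$, and $z=y^{-1}x$, the product $f(y)\,e^{-\beta r(z)}\varphi(x)$ equals
$$
\big[f(y)^{\tilde q'}\Phi(z)\big]^{\frac1q}\;\big[\varphi(x)^{q'}(\delta\Phi)(z)\big]^{\frac1{\tilde q}}\;\big[f(y)^{\tilde q'}\varphi(x)^{q'}\big]^{1-\frac1\gamma}\,.
$$
The integrals of the three brackets against $\mathrm d\lambda(x)\di\lambda(y)$ are respectively $\int\Phi\di\lambda$, $\int\delta\Phi\di\rho=\int\Phi\di\lambda$ and $1$. By H\"older's inequality, it suffices to show that $\Phi\in L^1$.

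By \eqref{dist}, $e^{-r}\lesssim a\,(1+a+|X|^2+|Z|)^{-2}$. The set $\{|X|^2+|Z|\le R\}$ has Lebesgue measure $cR^Q$, and $2\gamma\beta>Q$. Integrating first in $(X,Z)$, we find
$$
\int_S\Phi\di\lambda=\int_Se^{-\gamma\beta r}\,a^{-\gamma Q/q}\di\rho\lesssim\int_0^\infty a^{\gamma(\beta-Q/q)}\,(1+a)^{Q-2\gamma\beta}\,\frac{\mathrm da}a\,.
$$
This is finite, since the exponent of $a$ is $\gamma(\beta-Q/q)>0$ near zero and $-\gamma(\beta-Q/\tilde q)<0$ near infinity.
\end{proof}

We can now prove the dispersive estimates \cite[Theorem 4.3]{APV}.

\begin{theorem}\label{dispersive}
For $2<q,\tilde q\le\infty$,
$$
\|U(t)\|_{L^{\tilde q'}\to L^q}\lesssim
\begin{cases}
|t|^{-\max\{\frac12-\frac1q,\frac12-\frac1{\tilde q}\}\,n}&\text{if }\ 0<|t|\le1\,,\\
|t|^{-\frac32}&\text{if }\ |t|>1\,.
\end{cases}
$$
\end{theorem}

\begin{proof}
For every $\beta<Q/2$, Proposition \ref{kernel} bounds $|s_t(r)|$ by a multiple of $|t|^{-n/2}e^{-\beta r}$ if $|t|\le1$, and of $|t|^{-3/2}e^{-\beta r}$ if $|t|>1$. Lemma \ref{young}, with $\beta$ close to $Q/2$, settles the case $|t|>1$. For $|t|\le1$ it gives
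$$
\|U(t)\|_{L^1\to L^b}\lesssim|t|^{-n/2}\qquad\forall b\in(2,\infty]\,.
$$
By duality we may assume that $q\le\tilde q$. Put $\theta=1-\frac2{\tilde q}$ and define $b$ by $\frac\theta b=\frac1q-\frac1{\tilde q}$. Then $b>2$, because $q>2$. Interpolation with $\|U(t)\|_{L^2\to L^2}=1$ yields $\|U(t)\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-n\theta/2}$, as claimed.
\end{proof}

Let $\|\cdot\|_{p,q}$ denote the norm of $L^p(\mathbb R;L^q)$. We shall use the following part of the theorem of Keel and Tao \cite[Theorem 1.2]{KT}, valid on any measure space. \emph{Suppose that the operators $V(t)$, $t\in\mathbb R$, are uniformly bounded on $L^2$ and that $\|V(t)V(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-n/2}$. Then
$$
\Big\|\int_{s<t}V(t)V(s)^*F(s)\di s\Big\|_{p,q}\lesssim\|F\|_{\tilde p',\tilde q'}
$$
whenever $p,\tilde p\in[2,\infty]$ and $q,\tilde q\in[2,\infty)$ satisfy $\frac2p+\frac nq=\frac2{\tilde p}+\frac n{\tilde q}=\frac n2$.}

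The main result \cite[Theorem 4.4]{APV} now follows.

\begin{theorem}\label{main}
If $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to $T_n$, then the solution
$$
u(t)=U(t)f-i\int_0^tU(t-s)F(s)\di s
$$
of \eqref{cauchy} satisfies $\|u\|_{p,q}\lesssim\|f\|_{L^2}+\|F\|_{\tilde p',\tilde q'}$.
\end{theorem}

\begin{proof}
For bounded and compactly supported functions $F,G$ on $\mathbb R\times S$, put
$$
\Lambda(F,G)=\iint_{s<t}\big\langle U(-s)F(s),U(-t)G(t)\big\rangle\di s\di t\,.
$$
By density, duality and time reversal, it is enough to prove, for all admissible pairs, that
\begin{align}
|\Lambda(F,G)|&\lesssim\|F\|_{\tilde p',\tilde q'}\,\|G\|_{p',q'}\,,\label{ret}\\
\Big\|\int_{\mathbb R}U(-t)G(t)\di t\Big\|_{L^2}&\lesssim\|G\|_{p',q'}\,.\label{hom}
\end{align}

Assume first that $q,\tilde q>2$. For $j\in\mathbb Z$, let $F_j$ and $G_j$ be the restrictions of $F$ and $G$ to the time interval $[j,j+1)$. We claim that
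\begin{equation}\label{block}
|\Lambda(F_j,G_l)|\lesssim(1+|j-l|)^{-\frac32}\,\|F_j\|_{\tilde p',\tilde q'}\,\|G_l\|_{p',q'}\,.
\end{equation}
For $|j-l|\ge2$ this follows from Theorem \ref{dispersive} and H\"older's inequality in time. For $|j-l|\le1$, both functions live on an interval $J$ of length $2$. By Theorem \ref{dispersive}, the theorem of Keel and Tao applies to $V(t)=\mathbf 1_J(t)\,U(t)$, uniformly in $J$. It gives \eqref{block} with $p,\tilde p$ replaced by the exponents $p_0,\tilde p_0$ defined by $\frac2{p_0}+\frac nq=\frac2{\tilde p_0}+\frac n{\tilde q}=\frac n2$. Admissibility ensures that $p_0\ge p\ge2$ and $\tilde p_0\ge\tilde p\ge2$, so \eqref{block} follows by H\"older's inequality on $J$.

The sequence $(1+|j|)^{-3/2}$ is summable, so convolution with it is bounded on $\ell^2(\mathbb Z)$. Since $p',\tilde p'\le2$, summing \eqref{block} gives
$$
|\Lambda(F,G)|\lesssim\Big(\sum_j\|F_j\|_{\tilde p',\tilde q'}^2\Big)^{\frac12}\Big(\sum_l\|G_l\|_{p',q'}^2\Big)^{\frac12}\le\|F\|_{\tilde p',\tilde q'}\,\|G\|_{p',q'}\,.
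$$
This is \eqref{ret} for $q,\tilde q>2$.

The square of the left side of \eqref{hom} equals $2\re\Lambda(G,G)$. Hence \eqref{hom} holds for $q>2$, and it is trivial for the remaining pair $(p,q)=(\infty,2)$. Finally, if $(p,q)=(\infty,2)$, then \eqref{ret} follows by applying \eqref{hom}, with the pair $(\tilde p,\tilde q)$, to $\mathbf 1_{(-\infty,t)}F$ for each $t$. The case $(\tilde p,\tilde q)=(\infty,2)$ is symmetric.
\end{proof}

\section{An application: the distinguished Laplacian $\mathcal L$}\label{appl}

Let $X_0=a\,\partial_a,X_1,\dots,X_{n-1}$ be a left invariant orthonormal frame on $S$, and let $\mathcal L=\sum_jX_j^2$. We have $\Delta_S=\mathcal L-QX_0$, $X_0\delta=-Q\delta$ and $X_j\delta=0$ for $j\ge1$. This gives the known relation $\delta^{-1/2}\mathcal L\,\delta^{1/2}=\Delta_S+Q^2/4$. Multiplication by $\delta^{1/2}$ is unitary from $L^2(S,\lambda)$ onto $L^2(S,\rho)$, and therefore
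\begin{equation}\label{conj}
e^{it\mathcal L}f=e^{i\frac{Q^2t}4}\,\delta^{1/2}\,U(t)(\delta^{-1/2}f)=f*\sigma_t\,,\qquad\sigma_t=e^{i\frac{Q^2t}4}\,\delta^{1/2}s_t\,.
\end{equation}
The next two statements are \cite[Proposition 5.2 and Theorem 5.4]{APV}.

\begin{prop}
Let $t\ne0$. Then
\begin{itemize}
\item[(i)] $\sigma_t\notin L^\infty(S,\rho)$;
\item[(ii)] $e^{it\mathcal L}$ does not map $L^1(S,\rho)$ boundedly into $L^\infty(S,\rho)$.
\end{itemize}
\end{prop}

\begin{proof}
Here constants may depend on $t$. Suppose that the continuous function $\sigma_t$ is bounded. At the point $(0,0,e^{-r})$, whose distance from $e$ is $r$, this gives $|s_t(r)|\lesssim e^{-Qr/2}$. For $0<\varepsilon\le1$, Proposition \ref{kernel} yields
$$
|h_{\varepsilon-it}(r)|\lesssim(1+r)^{\frac{n-1}2}\,e^{-\frac Q2r}\,e^{-c\varepsilon r^2}
$$
with $c>0$. In particular $h_{\varepsilon-it}\in L^1$, and the semigroup law gives $h_\varepsilon=h_{\varepsilon-it}*s_t$, both sides being continuous. Evaluating at $e$ and integrating in polar coordinates, we get
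$$
h_\varepsilon(e)\lesssim\int_0^\infty(1+r)^{\frac{n-1}2}\,e^{-c\varepsilon r^2}\di r\lesssim\varepsilon^{-\frac{n+1}4}\,.
$$
Since $\frac{n+1}4<\frac n2$, this contradicts the classical asymptotics $h_\varepsilon(e)\sim(4\pi\varepsilon)^{-n/2}$ of the heat kernel as $\varepsilon\downarrow0$. Hence (i) holds.

For (ii), note that $e^{it\mathcal L}$ is nonzero and commutes with left translations. Replacing $f$ by $f(y\,\cdot)$ leaves $\|e^{it\mathcal L}f\|_\infty$ unchanged and multiplies $\|f\|_{L^1(S,\rho)}$ by $\delta(y)$, which can be arbitrarily small.
\end{proof}

\begin{theorem}
Set $\delta_q=\delta^{1-q/2}$. If $(\frac1p,\frac1q)$ and $(\frac1{\tilde p},\frac1{\tilde q})$ belong to $T_n$, then the solution of $i\,\partial_tu+\mathcal Lu=F$, $u(0)=f$, satisfies
$$
\|u\|_{L^p(\mathbb R;L^q(S,\delta_q\rho))}\lesssim\|f\|_{L^2(S,\rho)}+\|F\|_{L^{\tilde p'}(\mathbb R;L^{\tilde q'}(S,\delta_{\tilde q'}\rho))}\,.
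$$
\end{theorem}

\begin{proof}
We argue as in \cite{APV}. By \eqref{conj}, the function $e^{-iQ^2t/4}\delta^{-1/2}u$ solves \eqref{cauchy} with data $\delta^{-1/2}f$ and $e^{-iQ^2t/4}\delta^{-1/2}F$. Apply Theorem \ref{main} and the identity $\|\delta^{-1/2}\varphi\|_{L^b(S,\lambda)}=\|\varphi\|_{L^b(S,\delta_b\rho)}$, valid for $1\le b<\infty$.
\end{proof}

\end{document}
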